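\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Alt}{\mathrm{Alt}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{On point-primitive generalized quadrangles\\ of diagonal and product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamberg, Popiel and Praeger conjectured that a point-primitive automorphism group of a finite thick generalized quadrangle is affine or almost simple. We show that such a group never has O'Nan-Scott type SD or CD, and that in type PA its socle has exactly two simple factors. We also prove the conjecture for all quadrangles of order $(s,t)$ such that $s+t$ does not divide $st+1$, and in particular whenever $\gcd(s,t)>1$.

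\noindent Keywords: generalized quadrangle, primitive group, Singer group, multiplier
\end{abstract}

\section{Introduction}

A finite generalized quadrangle of order $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two points lie on at most one line and a point off a line $\ell$ is collinear with exactly one point of $\ell$. It is thick when $s,t\ge2$. A Singer group is an automorphism group that is regular on points, and a multiplier is an automorphism of the Singer group that preserves the geometry.

An automorphism group of a thick quadrangle that is primitive on both points and lines is almost simple \cite{BGMRS}. If it is also flag-transitive, then the quadrangle is classical, by recent work of Burness, Feng and Lu \cite{BFL}. Less is known under point-primitivity alone. Bamberg, Popiel and Praeger \cite{BPP} conjectured that the group is then affine or almost simple. In the notation of \cite{Praeger}, this asks for the exclusion of six O'Nan-Scott types: HS, HC, SD, CD, PA and TW. They excluded HC, showed that the socle has at most four simple factors in type PA, and restricted the other types. Di and Feng \cite{DF} used multipliers to exclude HS, as well as SD with two simple factors. They also shortened the lists of candidates in types SD and CD, but both lists still contain infinite families of simple groups. We remove these two types altogether and sharpen the results on the other two.

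\begin{thm}\label{main}
Let $G$ be a point-primitive automorphism group of a finite thick generalized quadrangle of order $(s,t)$, and suppose that $G$ is neither affine nor almost simple. Write $\soc(G)=T^k$ with $T$ simple.
\begin{enumerate}
\item The type of $G$ is PA or TW. In particular, the types SD and CD do not occur.
\item If $G$ has type PA, then $k=2$. If $L\times L$ is a point stabilizer in $T^2$, then $|L|$ is even, $|L|$ divides $s-1$, and $|L|^2$ divides $t+1$.
\item In both types $s+t$ divides $st+1$, and every prime divisor of $|T|$ divides $s+t$.
\end{enumerate}
\end{thm}

\begin{cor}
The conjecture of Bamberg, Popiel and Praeger holds for every thick quadrangle of order $(s,t)$ with $s+t\nmid st+1$. In particular, it holds if $\gcd(s,t)>1$.
\end{cor}

The full conjecture is not proved here: type TW and type PA with two factors remain open for the parameters allowed by the theorem.

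For types PA and CD, the main observation is that a quotient of the collinearity matrix is divisible by the order of a stabilizer, so its eigenvalues are too. For type SD we follow \cite{DF} in regarding the diagonal subgroup as a group of multipliers and studying fixed substructures. We do this inductively for all abelian subgroups at once, which reduces the problem to the local structure of $T$.

Section 2 collects the geometric and group-theoretic tools. Section 3 treats types PA and CD. Section 4 analyses diagonal multipliers, and Section 5 uses that analysis to exclude type SD. Section 6 treats type TW and completes the proof of Theorem \ref{main}.

\section{Preliminaries}

Throughout, $\cS$ is a finite thick generalized quadrangle of order $(s,t)$ with point set $\cP$, and $v=|\cP|$. Lines are identified with their point sets, and $x\sim y$ means that $x,y$ are distinct and collinear. A \emph{grid} consists of the cells, rows and columns of an array with at least two rows and two columns. We write $n_p$ for the $p$-part of $n$. For an automorphism $g$, put
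\[
\cP_0(g)=\{x:x^g=x\},\qquad \cP_1(g)=\{x:x^g\sim x\},\qquad f(g)=(t+1)|\cP_0(g)|+|\cP_1(g)|.
\]

\begin{lemma}[{\cite[1.2.1, 1.2.3, 1.8.1, 1.9.1, 2.2.1]{PT}}]\label{basic}\leavevmode
\begin{enumerate}
\item We have $v=(s+1)(st+1)$, $t\le s^2$ and $s\le t^2$. Hence $(\max\{s,t\}+1)^2<v<(s+1)^4$.
\item A set of pairwise noncollinear points has size at most $st+1$.
\item If a proper subquadrangle has order $(s',t')$, then $s'=s$ or $s't'\le s$, and $t'=t$ or $s't'\le t$.
\item For every automorphism $g$, we have $f(g)\equiv(s+1)(t+1)\pmod{s+t}$.
\end{enumerate}
\end{lemma}

The next lemma is stated in \cite[2.4.1]{PT} for one automorphism. The same proof applies to a group.

\begin{lemma}\label{fix}
If a group of automorphisms fixes a point and a line, then its fixed substructure is a grid, a dual grid, a thick subquadrangle, or degenerate. Here degenerate means that some fixed point is on all fixed lines and is collinear with all other fixed points, or dually.
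\end{lemma}

Part (ii) of the following lemma is in the spirit of the $p$-local arguments of Ott \cite{Ott} and of Nelson and Swartz \cite{NS}.

\begin{lemma}\label{fpf}
Let $g$ be an automorphism without fixed points.
\begin{enumerate}
\item If $\cP_1(g)=\varnothing$, then $s+t$ divides $st+1$ and $s^2-1$.
\item If $g$ has prime order $p$ and $\cP_1(g)\in\{\varnothing,\cP\}$, then $s\equiv-t\equiv\pm1\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{basic}(iv). In (ii) we have $p\mid v$, so it suffices to show that $p\mid s+t$. Suppose not. Then $p$ divides exactly one of $s+1$ and $st+1$. Let $\lambda$ be whichever of $1/(s+1)$ and $(t+1)/(st+1)$ is written with denominator prime to $p$.

Let $X$ be the adjacency matrix of $\sim$ plus $(t+1)I$, and let $\mathbf J$ be the all-one matrix. The eigenvalues of $X$ are $(s+1)(t+1)$ on the constants and $s+t$, $0$ on their orthogonal complement. So $E=(X-\lambda\mathbf J)/(s+t)$ is an idempotent over $\mathbb Z_{(p)}$ that commutes with $g$. Its image is a summand of a free module over the local ring $\mathbb Z_{(p)}\langle g\rangle$, and is therefore free. Thus $\operatorname{tr}(gE)=0$, which gives $f(g)=\lambda v\in\{st+1,(s+1)(t+1)\}$. But $f(g)\in\{0,v\}$.
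\end{proof}

\begin{lemma}\label{comm}
Let $g,h$ be commuting automorphisms, and let $x$, $x^g\ne x$ and $x^h$ lie on a line $\ell$. If $x^h\notin\{x,x^g\}$, or if $g$ fixes $\ell$, then both $g$ and $h$ fix $\ell$. Consequently, if $g$ centralizes a point-transitive group $M$ and $x^g\sim x$, then $g$ fixes the line $\ell$ through $x$ and $x^g$, and $M_\ell$ is transitive on $\ell$.
\end{lemma}
\begin{proof}
In the first case $x^{gh}$ is collinear with both $x^g$ and $x^h$, so it lies on $\ell$. Hence $\ell^g$ shares two points with $\ell$, and $g$ fixes $\ell$. If $g$ fixes $\ell$, then $x^h$ and $x^{gh}$ lie on both $\ell$ and $\ell^h$.
\end{proof}

Part (ii) below is due to De Winter and Thas \cite{DWT}.

\begin{lemma}\label{abel}\leavevmode
\begin{enumerate}
\item If $v$ is a prime power, then $t=s+2$.
\item An abelian Singer group $M$ is an elementary abelian $2$-group, and $M_\ell$ is transitive on $\ell$ for each line $\ell$.
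\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $s+1=p^a$ and $st+1=p^b$. Then $p^a-1$ divides $p^b-1$ and $a<b<3a$, so $b=2a$.

(ii) By Lemma \ref{comm}, the lines on a point $x$ are orbits of subgroups $Y_0,\dots,Y_t$ of order $s+1$, and these generate $M$. As there are no triangles, the images of the $Y_j$ with $j\ne i$ partition $M/Y_i$. An abelian group with a nontrivial partition is elementary abelian. So $M$ is elementary abelian and $t=s+2$. If $x^g\ne x$ is not collinear with $x$, then $x^y\mapsto x^{gy^{-1}}$ pairs off the $t+1$ common neighbours of $x$ and $x^g$. Hence $s+1$ is even.
\end{proof}

We need the following results from group theory. An involution is \emph{$2$-central} if it is central in a Sylow $2$-subgroup.

\begin{lemma}\label{groups}
Let $T$ be a finite nonabelian simple group with Sylow $2$-subgroup $S$.
\begin{enumerate}
\item \textup{\cite{Holt}} Suppose that $T$ acts transitively and nontrivially on a set, and that a $2$-central involution fixes exactly one point. Then either $T$ is $\PSL(2,2^f)$, $\mathrm{Sz}(2^f)$ or $\PSU(3,2^f)$ and the point stabilizers are Borel subgroups, or $T=\Alt(n)$ acts naturally with $n\ge7$ odd.
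\item \textup{\cite{Walter,Bombieri,ABG}} If $S$ is abelian, then $T$ is $\PSL(2,q)$, $\mathrm J_1$ or ${}^2\mathrm G_2(q)$. If $S$ has rank $2$, then $T$ is $\PSU(3,4)$, $\Alt(7)$, $\mathrm M_{11}$, or one of $\PSL(2,q)$, $\PSL(3,q)$, $\PSU(3,q)$ with $q$ odd. Each of these groups has one class of involutions. If $S$ contains a self-centralizing four-group, then $S$ is dihedral or semidihedral \textup{\cite{GLS}}, and so has rank $2$.
\item If an involution of $T$ has an abelian centralizer, then $T=\PSL(2,q)$.
\item \textup{(Thompson transfer and the $Z^*$-theorem, \cite{GLS,Glauberman})} If $|S:R|=2$, then some element of $S\setminus R$ is conjugate in $T$ to an element of $R$. Every involution in $S$ is conjugate in $T$ to another element of $S$.
\item If $T$ is the socle of a primitive group and a point stabilizer $L$ in $T$ has odd order, then $L$ contains a nontrivial Sylow subgroup of $T$.
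\end{enumerate}
\end{lemma}

Part (iii) combines two bounds. Every involution $j$ has $|C_T(j)|^3>|T|$ \cite[Proposition 2.4]{LSh}, while every abelian subgroup $A$ has $|A|^3<|T|$ unless $T=\PSL(2,q)$ \cite{Vdovin}.

Part (v) is read off from the list in \cite[Theorem 2]{LSa}; see also \cite[Lemma 2.1]{LSh}. There $L$ is $p{:}\frac{p-1}2$ in $\Alt(p)$, a Borel subgroup of $\PSL(2,q)$, a Singer normalizer in a linear or unitary group of odd prime dimension, or the normalizer of a Sylow subgroup of prime order in a sporadic group. For a Singer normalizer one uses a primitive prime divisor.

\begin{lemma}[Smith and Tyrer \cite{ST}]\label{ST}
Let $p$ be an odd prime, and let $K=O^p(K)$ be a finite group with a noncyclic abelian Sylow $p$-subgroup $P$. If $|N_K(P):C_K(P)|=2$, then $K$ is $p$-solvable.
\end{lemma}

\section{Point-primitive groups of type PA or CD}

In this section $G$ is point-primitive of type PA or CD. Thus $\cP=\Omega^r$ with $r\ge2$, and $G\le H\wr\mathrm{Sym}(r)$ is transitive on the coordinates, where $H$ is primitive on $\Omega$ and is almost simple or of type SD. We have $N:=\soc(G)=J^r$ with $J=\soc(H)$.

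Put $n=|\Omega|$, fix $\omega\in\Omega$, and let $o=(\omega,\dots,\omega)$ and $L=J_\omega$. Then $L\ne1$, and $\omega$ is the only fixed point of $L$. Since $J$ is not a Frobenius group, we may fix $h\in L\setminus\{1\}$ with at least two fixed points in $\Omega$. Let $L_i$ be the copy of $L$ in the $i$th factor of $N$, and let $B_i$ be the product of the other factors. The fixed points of $L_i$ form the \emph{slice} of points with $i$th entry $\omega$, and $B_i$ is transitive on this slice.

\begin{lemma}\label{slice}
Two distinct collinear points differ in every coordinate.
\end{lemma}
\begin{proof}
Suppose not. Then the fixed substructures $\cS_i$ of the groups $L_i$, which are conjugate under $G_o$, contain collinear points. A slice has $n^{r-1}\ge\sqrt v>s+1$ points, and $B_i$ is perfect and transitive on it. So $\cS_i$ is neither degenerate nor a dual grid.

Suppose that $\cS_1$ is a grid, with lines $\ell,\ell'$ on $o$. The perfect group $B_1$ preserves both parallel classes, so $L_2$ fixes $\ell$ and $\ell'$. These are therefore also the lines of $\cS_2$ on $o$. The set $N_\ell N_{\ell'}$ contains the normal subgroups $B_1$ and $B_2$, so it equals $N$. Since $N_\ell\cap N_{\ell'}=N_o$, we get $v\le(s+1)^2$, which is false.

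So $\cS_1$ is thick, say of order $(s',t')$. The element $(h,1,\dots,1)$ fixes a thick quadrangle of order $(s'',t'')$ strictly between $\cS_1$ and $\cS$. If $s'=s$, then $s^2t'\le st''\le t\le s^2$, a contradiction. Hence $s'<s$.

Let $\ell$ be a line of $\cS_1$ on $o$. Write $\cP=\Omega\times\Omega^{r-1}$, and take $(a,b)\in\ell$ with $a\ne\omega$. The group $L_1$ fixes $\ell$ and moves $a$, so $\ell$ has two points with second component $b$. Thus $L_1\times(B_1)_b$ fixes $\ell$. This group has the unique fixed point $(\omega,b)$, and it fixes the point of $\ell$ nearest to $(\omega,b)$. So $(\omega,b)\in\ell$. For any other point $(\omega,b')$ of $\ell$, Lemma \ref{comm} now gives $(a,b')\in\ell$. Hence $\ell=X_1\times Y$ with $|X_1|=x:=(s+1)/(s'+1)\ge2$.

It follows that $\ell$ is a line of every $\cS_i$. Therefore $\ell=X_1\times\dots\times X_r$ with $|X_i|=x$ for all $i$, and the $\cS_i$ have the same $t'+1$ lines on $o$.

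Let $r\ge3$. For $m=1,2$ the group $L_{m+1}\times\dots\times L_r$ fixes a quadrangle of order $(x^m-1,t')$ with $n^m$ points. Hence $((x-1)t'+1)^2=(x^2-1)t'+1$, which forces $t'=1$, a contradiction.

Let $r=2$. Then $s=s'(s'+2)$ and $st+1=(s't'+1)^2$, so $t=t'(s't'+2)/(s'+2)>t'$. Lemma \ref{basic}(iii) gives $s't'\le t$ and $s't'\le s$. Hence $s'<t'\le s'+2$ and $t\le s+2$. As $st''>t$, we have $s''<s$, and so $s''t''\le s$. But $s't'\le\max\{s'',t''\}$, so $s''t''\ge2s'(s'+1)>s$, a contradiction.
\end{proof}

\begin{lemma}\label{quot}\leavevmode
\begin{enumerate}
\item The group $N_o$ is semiregular on the points $x\sim o$, and $n\ge2(s+1)$. In particular, $r\le3$.
\item The integer $|L|^{r-1}$ divides both $s-1$ and $t+1$.
\item The integer $s+t$ divides $st+1$, and every prime divisor of $|J|$ divides $s+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A nontrivial element of $L_i$ fixes $n^{r-1}\ge\sqrt v>\max\{s,t\}+1$ pairwise noncollinear points. By Lemmas \ref{basic} and \ref{fix}, it fixes no line. If an element of $N_o$ fixes a point $x\sim o$, then so does each of its components, and so each component is trivial. The fixed points of $(h,1,\dots,1)$ are pairwise noncollinear, so $2n^{r-1}\le st+1$. This means that $n\ge2(s+1)$, and $r\le3$ follows from $v<(s+1)^4$.

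(ii) For $a,a'\in\Omega$, let $Q(a,a')$ be the number of points with first entry $a'$ that are collinear with a given point $x$ with first entry $a$. This does not depend on $x$. By (i), the group $(B_1)_x\cong L^{r-1}$ acts semiregularly on the points being counted. So $Q/|L|^{r-1}$ is an integer matrix.

The matrix $Q$ has the simple eigenvalue $s(t+1)$, and its other eigenvalues are $s-1$ or $-t-1$. Its trace is $0$ by Lemma \ref{slice}. So $-t-1$ occurs, and $s-1$ occurs with multiplicity $(t+1)(n-s-1)/(s+t)>0$. Rational eigenvalues of an integer matrix are integers, and (ii) follows.

(iii) Each element $g$ of the first factor has $\cP_1(g)=\varnothing$. Apply Lemma \ref{fpf}(i) to such an element without fixed points. Prime divisors of $|L|$ divide $s+t$ by (ii), and the other prime divisors of $|J|$ do so by Lemma \ref{fpf}(ii).
\end{proof}

\begin{thm}\label{product}
The group $G$ has type PA and $r=2$. Moreover, $|L|$ is even, $|L|$ divides $s-1$, and $|L|^2$ divides $t+1$.
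\end{thm}
\begin{proof}
In type CD, $L$ is a nonabelian simple group and $v$ is a power of $|L|$. Since $|L|$ divides $s-1$, the integer $s+1$ is a power of $2$. Since $4$ divides $|L|$, we get $s+1=2$, which is false. So $G$ has type PA and $J$ is simple.

By Lemma \ref{quot}(ii), $|L|$ divides $st+1$ and hence $n^r$. So $L$ contains no nontrivial Sylow subgroup of $J$, and $|L|$ is even by Lemma \ref{groups}(v).

Suppose that $r=3$. Then $4\mid s-1$, so $(s+1)_2=2$ divides $n$. Let $p$ be an odd prime dividing $s+1$. Then $t\equiv1\pmod p$ by Lemma \ref{quot}(iii), so $p\nmid|L|$. A Sylow $p$-subgroup of $N$ has order $v_p$ and is semiregular on points. There are $(t+1)(st+1)$ lines, so some subgroup of it of order at least $(s+1)_p$ fixes a line. By Lemma \ref{slice}, this subgroup projects injectively into the first factor. Thus $(s+1)_p\le|J|_p=n_p$.

We conclude that $n=(s+1)m$ for an integer $m\ge2$, so $st+1=(s+1)^2m^3$. Then $m^3\equiv1\pmod s$ and $st+1\ge(s+1)^3$, contrary to $t\le s^2$.

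Hence $r=2$. By Lemma \ref{quot}(i), $|L|^2$ divides $s(t+1)$, and $|L|$ is prime to $s$.
\end{proof}

\section{The diagonal multipliers}

In this section and the next, $T$ is a nonabelian simple group, $k\ge3$ and $e=k-1$. For $x\in T$, let $\bar x=(x,\dots,x)\in T^k$, and let $x^{(i)}$ have entry $x$ in position $i$ and $1$ elsewhere. The entries of $y\in T^k$ are denoted by $y_i$.

We assume that $N=T^k$ is a point-transitive automorphism group of $\cS$, and that $N_o=\bar T$ for a point $o$. Then $M=1\times T^e$ is a Singer group, and $\bar T$ is a group of multipliers. Let $\Lambda$ be the set of lines on $o$. When we speak of lines fixed by an element or subgroup of $T$, we always mean its action on $\Lambda$ through $x\mapsto\bar x$. For $X\le T$, the fixed points of $\bar X$ form the orbit of $o$ under $C_T(X)^k$, which has size $|C_T(X)|^e$.

We use four definitions.
\begin{itemize}
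\item An abelian subgroup $X\le T$ is \emph{rigid} if it fixes exactly two lines.
\item An abelian subgroup $X\le T$ is \emph{anchored} if $o^y\sim o$ for some $y\in X^k$. In that case $C_T(X)$ fixes the line through $o$ and $o^y$. An element is called rigid or anchored if the subgroup it generates is.
\item A subgroup $C\le T$ is \emph{thick} if $C=C_T(X)$ for an abelian subgroup $X$ such that the fixed substructure of $\bar X$ is a thick quadrangle. We denote this quadrangle by $\cS(C)$, its order by $(s_C,t_C)$, and its set of lines on $o$ by $\Lambda(C)$. The group $T$ itself is thick.
\item A subgroup $B\le T$ is a \emph{grid subgroup} for distinct lines $\ell_1,\ell_2\in\Lambda$ if it fixes both and $B^k=K_1K_2$, where $K_j$ is the stabilizer of $\ell_j$ in $B^k$. We then put $Y_j=K_j\cap M$.
\end{itemize}

Let $C$ be thick. Then $C^k$ acts on $\cS(C)$, the group $\overline{Z(C)}$ acts trivially, and $C_C(x)=C_T(\langle Z(C),x\rangle)$ for $x\in C$. For $1\ne c\in C$, the element $c^{(1)}$ has no fixed points and centralizes the Singer group $M\cap C^k$ of $\cS(C)$. So Lemma \ref{fpf}(ii) gives
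\begin{equation}\label{cong}
s_C\equiv-t_C\equiv\pm1\pmod p\quad\text{for every prime $p$ dividing $|C|$.}
\end{equation}
If $C$ is abelian, then by Lemma \ref{abel} it is an elementary abelian $2$-group, and $\cS(C)$ has order $(q-1,q+1)$ with $q^3=|C|^e$. For $\ell\in\Lambda(C)$, let $m(\ell)$ be the number of lines of $\Lambda(C)$ in the $C^k$-orbit of $\ell$. Counting flags gives
\begin{equation}\label{flags}
|(C^k)_\ell|\,m(\ell)=|C|(s_C+1).
\end{equation}
We also note that if $P$ is a Sylow $p$-subgroup of $H\le T$, then every $p$-subgroup of $H^k$ containing $\bar P$ lies in $P^k$.

\begin{lemma}\label{grid}
Let $B$ be a grid subgroup for $\ell_1,\ell_2$.
\begin{enumerate}
\item We have $M\cap B^k=Y_1Y_2$ and $Y_1\cap Y_2=1$, and $|Y_j|$ divides $s_C+1$ for each thick $C\ge B$. In particular, $B$ is not thick.
\item The Sylow subgroups of $B$, and the groups $C_B(X)$ with $X\le B$, are grid subgroups for $\ell_1,\ell_2$.
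\item Any family of grid subgroups for $\ell_1,\ell_2$ that is normalized by the group it generates, generates a grid subgroup. So there is a largest grid subgroup $B(\ell_1,\ell_2)$.
\item If $B$ is abelian and $Z\le B$ is not anchored, then $|Z|^2\le|B|$, and each $p$-rank of $Z$ is at most half that of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $K_1\cap K_2=\bar B$ and $K_j=Y_j\bar B$. The group $Y_j$ is semiregular on the points of $\ell_j$ in $\cS(C)$. Finally, $|C|^e>(s_C+1)^2$ for thick $C$.

(ii) If $P$ is a Sylow $p$-subgroup of $B$, then Sylow $p$-subgroups of $K_1$ and $K_2$ containing $\bar P$ lie in $P^k$, and by orders they factorize it. For centralizers, use the uniqueness of the factorization in $Y_1Y_2$.

(iii) Let the family generate $B_0$, and form $K_1,K_2$ in $B_0^k$. The elements $x^{(i)}$, with $x$ in a member of the family, form a normal generating subset $\Gamma$ of $B_0^k$ contained in $K_1K_2$. Hence $\Gamma K_1K_2=K_1\Gamma K_2\subseteq K_1K_2$, and so $K_1K_2=B_0^k$.

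(iv) The group $M\cap Z^k\le Y_1\times Y_2$ meets both factors trivially, so it embeds in each. Thus $Z^{2e}$ embeds in $B^e$.
\end{proof}

\begin{lemma}\label{tree}
Let $B$ be a grid subgroup for $\ell_1,\ell_2$, and let $p$ be a prime dividing $|B'|$. Then there are a normal subgroup $B_1$ of $B$ and an index $i$ such that $[B_1,B_1]=[B_1,B]=:F$ has order divisible by $p$, and $F^{(i)}$ fixes $\ell_1$ or $\ell_2$. In particular, all nontrivial elements of $F$ are anchored.
\end{lemma}
\begin{proof}
Fix $i$ and $c\in B$. Factorize $c^{(i)}$ in $K_2K_1$ and adjust the factors by an element of $\bar B$. This shows that there is a unique $y\in K_1$ such that $y_i=c$ and such that replacing $y_i$ by $1$ gives an element of $K_2$. Write $y_j=\alpha_{ij}(c)$. By uniqueness, each $\alpha_{ij}$ is a normal endomorphism of $B$, that is, an endomorphism commuting with conjugation.

If $\alpha,\beta$ are normal endomorphisms, then so is $\alpha^*:c\mapsto\alpha(c)^{-1}c$, and
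\[
\alpha[c,d]=[\alpha c,d]=[c,\alpha d]=[\alpha c,\alpha d],\qquad \alpha\beta[c,d]=[\alpha c,\beta d]=\beta\alpha[c,d].
\]
So the $\alpha_{ij}$ restrict to commuting idempotents on $B'$. Hence $B'$ is the direct product of the groups $\rho(B')$, where $\rho$ is obtained by composing one of $\alpha_{ij},\alpha_{ij}^*$ for each pair $(i,j)$. Choose $\rho$ so that $F=\rho(B')$ has order divisible by $p$, and put $B_1=\rho(B)$. Then $F=[B_1,B_1]=[B_1,B]$, and each $\alpha_{ij}$ is either trivial or the identity on $F$.

For $\lambda=1,2$, let $\cA_\lambda$ consist of the sets $I\subseteq\{1,\dots,k\}$ such that $\prod_{j\in I}x^{(j)}\in K_\lambda$ for all $x\in F$. Put $I_i=\{j:\alpha_{ij}|_F=\mathrm{id}\}$ and $J_i=I_i\setminus\{i\}$. The tuples $(\alpha_{ij}c)_j$ and $(\alpha_{ij}^*c)_j$ lie in $K_1$. Taking commutators of such tuples shows that $\cA_1$ contains the intersection of any two of the sets $I_i$ and their complements. Likewise $\cA_2$ contains the intersection of any two of the sets $J_i$ and their complements.

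Call $J_i$ and $I_i^c$ the \emph{sides} of $i$. They partition the indices other than $i$. By the uniqueness of $y$, the side $J_i$ is the only set $\Sigma\not\ni i$ with $\Sigma\in\cA_2$ and $\Sigma\cup\{i\}\in\cA_1$. The side $I_i^c$ is characterized in the same way with $\cA_1,\cA_2$ interchanged.

Choose $i$ and a side $\Sigma$ of $i$ with $|\Sigma|$ minimal. Suppose that $j\in\Sigma$, and let $\Sigma'$ be the side of $j$ that does not contain $i$. Intersecting with $\Sigma$ or $\Sigma\cup\{i\}$ shows that $\Sigma\cap\Sigma'$ has the property characterizing $\Sigma'$. So $\Sigma'\subseteq\Sigma\setminus\{j\}$, contrary to minimality. Hence $\Sigma$ is empty and $\{i\}\in\cA_1\cup\cA_2$.
\end{proof}

\begin{lemma}\label{dich}
Let $X\le T$ be abelian and put $C=C_T(X)$.
\begin{enumerate}
\item If $X$ fixes a line, then either $X$ is rigid and $C$ is a grid subgroup for its two lines, or $\bar X$ fixes a thick quadrangle, so that $C$ is thick.
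\item If $C$ fixes two lines, then $C$ is a grid subgroup for them, or an elementary abelian $2$-group, or a nonabelian group $B\langle a\rangle$. In the last case $B$ is a rigid grid subgroup of index $2$, and $a$ is an involution inverting $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} Suppose that $X$ fixes a line. Take a chain of subgroups from $1$ to $X$ with prime indices. If every term fixes a thick quadrangle, then (i) holds. Otherwise let $X_0$ be the first term that does not, and put $C_0=C_T(X_0)$. Apply \eqref{cong} to the centralizer of the preceding term. It shows that no point fixed by $\bar X_0$ is on exactly one fixed line, and dually. So the fixed substructure of $\bar X_0$ is a grid, or a dual grid with more than two lines on each point.

Suppose that it is a grid. We claim that $C_0^k$ preserves both parallel classes. Otherwise some $c^{(i)}$ interchanges them, and each class has $m=|C_0|^{e/2}$ lines. Here $m\ge3$, since no involution of $T$ is self-centralizing. The element $c^{(i)}$ centralizes the point-regular group $\prod_{j\ne i}C_0^{(j)}$. An element of that group which fixes a line of the grid also fixes its image under $c^{(i)}$, hence fixes a point, and so is trivial. Thus $m^2/2\le m$, a contradiction.

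The claim implies that $C_0$ is a grid subgroup. So $X$ is rigid, and $C=C_{C_0}(X)$ is a grid subgroup by Lemma \ref{grid}(ii).

\emph{Step 2.} Suppose that an abelian subgroup $X_0$ fixes a dual grid with more than two lines on each point, and put $C_0=C_T(X_0)$. The action on the two classes of points gives a nontrivial homomorphism $\varepsilon:C_0^k\to\{\pm1\}$, with $o^y\sim o$ exactly when $\varepsilon(y)=-1$.

If $\varepsilon(c^{(i)})=-1$, then $c^{(i)}$ fixes the line through $o$ and $o^{c^{(i)}}$, by Lemma \ref{comm}. This line has only two points in the dual grid, so $c^2=1$. Thus all elements of $C_0$ outside a subgroup of index $2$ are involutions, and $C_{C_0}(c)$ is an elementary abelian $2$-group for each such $c$.

Now let $A\ge X_0$ be a self-centralizing abelian subgroup of $T$ that fixes a line. Then $A$ fixes the second point of the dual grid on that line, so $\varepsilon$ is nontrivial on $A^k$. Hence $A$ is an elementary abelian $2$-group.

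\emph{Step 3.} We prove (ii). Each maximal abelian subgroup of $C$ is self-centralizing in $T$. By Steps 1 and 2, it is either a rigid grid subgroup for the two given lines or an elementary abelian $2$-group. Those of the first kind generate a normal subgroup $B$ of $C$, which is trivial or a grid subgroup. All elements of $C\setminus B$ are involutions. If $B\ne C$, they therefore invert $B$. Then either $C$ is elementary abelian, or $B$ is a maximal abelian subgroup of the first kind and has index $2$.

\emph{Step 4.} It remains to exclude the situation of Step 2. Choose $c,i$ with $\varepsilon(c^{(i)})=-1$, and put $A=C_{C_0}(c)$. This is a self-centralizing elementary abelian subgroup of $T$ of order at least $4$. If $c\in Z\le A$, then the $|Z|^e/2$ points $o^y$ with $y\in Z^k$ and $\varepsilon(y)=-1$ lie on distinct lines of $\Lambda$. All these lines are fixed by $C_T(Z)$. In particular, (ii) applies to $C_T(c)$.

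If $C_T(c)$ were a grid subgroup, then $A$ would be one with $|Y_j|\le2$, contrary to $|A|^e\ge16$. If $C_T(c)=B\langle a\rangle$ as in (ii), then its centre $Z$ has index $2$ in $A$. The rigid group $B$ fixes at least $|Z|^e/2$ lines, so $|A|=4$. Hence either $C_T(c)$ is abelian or $A$ is a self-centralizing four-group.

By Lemma \ref{groups}(ii) and (iii), all involutions of $T$ are conjugate. So $o^{x^{(i)}}\sim o$ for every $x\in A\setminus\{1\}$. This is impossible, as $\varepsilon$ is a homomorphism.
\end{proof}

\begin{lemma}\label{anchor}
Let $C$ be thick.
\begin{enumerate}
\item If $C_C(a)$ is thick and abelian for some $a\in C\setminus Z(C)$, then $s_C+1$ is a power of $2$.
\item If $C$ fixes a line, then $C$ is abelian.
\end{enumerate}
Consequently, an anchored subgroup $X$ is rigid unless $C_T(X)$ is thick and abelian.
\end{lemma}
\begin{proof}
(i) The involution $\bar a$ of $\cS(C)$ fixes a subquadrangle of order $(q-1,q+1)$, where $q$ is a power of $2$. As in \cite{DF}, we apply Lemma \ref{basic}(iv) to this involution. The points that it moves to collinear points are the nonfixed points on fixed lines, so
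\[
f(\bar a)=(t_C+1)q^3+(s_C+1-q)(q+2)q^2.
\]
If an odd prime $p$ divides $s_C+1$, then $t_C\equiv1\pmod p$ by \eqref{cong}. Hence $0\equiv f(\bar a)\equiv-q^4\pmod p$, a contradiction.

(ii) Let $C$ be a minimal counterexample, fixing $\ell$, and put $Z=Z(C)$. Let $x\in C\setminus Z$. By Lemma \ref{dich} and minimality, either $\langle Z,x\rangle$ is rigid and $C_C(x)$ is a grid subgroup, or $C_C(x)$ is thick and abelian.

Suppose that the first case always holds. Then each nontrivial element of $C/Z$ fixes exactly one line in $\Lambda(C)\setminus\{\ell\}$. An orbit with nontrivial stabilizers of order $d$ accounts for $|C/Z|(1-1/d)$ of these elements. So there is only one such orbit, and it has length one. Hence $C$ fixes a second line. By Lemma \ref{grid}(iii) it is a grid subgroup, contrary to Lemma \ref{grid}(i).

So $A=C_C(a)$ is thick and abelian for some $a\in C\setminus Z$, and $s_C+1$ is a power of $2$. All grid subgroups of $C$ are then $2$-groups, so $C$ is a $2$-group. Thus $t_C=s_C+2$ is odd, and $C$ fixes a second line. By Lemma \ref{dich}(ii), $C=B\langle a\rangle$ with $B$ a rigid grid subgroup of index $2$, and $A=\Omega_1(B)\langle a\rangle$. Now
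\[
|B|^e=|Y_1||Y_2|\le(s_C+1)^2=(2|B|)^{2e/3},
\]
so $|B|\le4$. As $C$ is nonabelian, $B$ is cyclic of order $4$ and equality holds. So $Y_j$ is transitive on the points of $\ell_j$ in $\cS(C)$, and $\ell_j$ has $|\Omega_1(Y_j)|$ points in $\cS(A)$. This gives $2^e=(s_A+1)^2=4^{2e/3}$, which is false.
\end{proof}

\begin{lemma}\label{sylow}\leavevmode
\begin{enumerate}
\item If a $p$-subgroup $P\le T$ fixes $\ell$ and $(P^k)_\ell\ne\bar P$, then $Z(P)$ is anchored.
\item Let $C$ be thick, let $p$ be an odd prime dividing $s_C+1$, and let $P$ be a Sylow $p$-subgroup of $C$. Then $Z(C)Z(P)$ is rigid. In particular, $P$ lies in a grid subgroup for the two lines of $\Lambda(C)$ that it fixes.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $\bar P$ normalizes the nontrivial $p$-group $(P^k)_\ell\cap M$. So it centralizes an element $y\ne1$ of that group, and $y\in Z(P)^k$.

(ii) Since $t_C+1\equiv2\pmod p$, there is $\ell\in\Lambda(C)$ with $p\nmid m(\ell)$, and we may choose it to be fixed by $P$. By \eqref{flags}, $(P^k)_\ell$ has order $|P|(s_C+1)_p$. So $Z(C)Z(P)$ is anchored. It is not a $2$-group, so it is rigid by Lemma \ref{anchor}.
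\end{proof}

\begin{lemma}\label{exist}
Every nonabelian thick subgroup $C$ contains a rigid subgroup that contains $Z(C)$.
\end{lemma}
\begin{proof}
Let $C$ be a minimal counterexample and put $Z=Z(C)$. In this proof we work in $\cS(C)$, and write $(s,t)$ for its order. By minimality and Lemma \ref{dich},
\begin{equation}\label{min}
\text{if $x\in C\setminus Z$ fixes a line of $\Lambda(C)$, then $C_C(x)$ is thick and abelian.}
\end{equation}
By Lemma \ref{sylow}(ii), $s+1=2^\nu$ with $\nu\ge2$. By Lemma \ref{anchor}, $C$ fixes no line. So $Z$ is not anchored, and the orbit of $o$ under $C^{(1)}$ does not lie on a line. Hence $\cP_1(c^{(1)})=\varnothing$ for some $c\ne1$, and $s+t$ divides $st+1$ and $s^2-1$.

By \eqref{cong}, $t$ is odd. If $t\equiv3\pmod4$, then $s+t\equiv2\pmod4$, so $s+t$ divides $2(s-1)$. This gives $t=s-2\equiv1\pmod4$, which is absurd. Thus $t+1\equiv2\pmod4$.

We can therefore choose $\ell\in\Lambda(C)$ such that $4\nmid m(\ell)$ and a Sylow $2$-subgroup $R$ of $C_\ell$ has $|R|\ge|C|_2/2$. Let $U\ge\bar R$ be a Sylow $2$-subgroup of $(C^k)_\ell$. Then $U_o=\bar R$, and \eqref{flags} gives
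\begin{equation}\label{orb}
|o^U|\ge(s+1)/2,\qquad\text{with $|o^U|=s+1$ if $|R|<|C|_2$.}
\end{equation}
Since $Z$ is not anchored, $U\cap Z^k\le\bar R$.

\emph{Case 1: $R\not\le Z$.} By \eqref{min}, $Z$ is a $2$-group, so $Z\le R$. Take $x\in R\setminus Z$ central in $R$ modulo $Z$, and put $A=C_C(x)$. Then $A$ fixes $\ell$ and is normalized by $R$, so $A\le R$. By Lemmas \ref{abel}(ii) and \ref{sylow}(i), $Z(R)$ is anchored, so $Z(R)\not\le Z$. As $Z(R)\le A$ and $C_C(a)=A$ for all $a\in A\setminus Z$, we get $R=A$.

Let $y\in U$. Each $y_i$ lies in a $2$-group in which $A$ has index at most $2$. If $y_i\notin A$, then $[A,y_i]\le C_A(y_i)\le Z$. Hence $[\bar A,y]\le U\cap Z^k\le\bar A$, so $U$ normalizes $\bar A$. Thus $o^U$ lies in $\cS(A)$, and $s_A+1\ge(s+1)/2$. But $t_A=s_A+2$, so Lemma \ref{basic}(iii) gives either $s_A(s_A+2)\le s\le2s_A+1$ or $s(s+2)\le t$. Both are impossible.

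\emph{Case 2: $R\le Z$.} The nontrivial group $U/\bar R$ embeds in $(C/Z)^k$. So $|C/Z|_2=2$, and \eqref{orb} gives $|U/\bar R|=2^\nu\le2^k$.

Suppose that $\nu=k$. Then $U$ contains an element $y$ with $y_1\notin Z$ and all other entries in $Z$. This element fixes $\ell$, moves $o$, and centralizes $M\cap C^k$. By Lemma \ref{comm}, the stabilizer of $\ell$ in $M\cap C^k$ has order $2^k$. But this stabilizer embeds in $(C/Z)^e$, a contradiction. So $\nu\le e$, and $|C|^e<(s+1)^4\le16^e$. Since $|C|<16$, we have $C\ne T$ and $Z\ne1$. As $|C/Z|\ge6$, it follows that $|C|=12$.

Now $st+1=(s+1)\kappa$ with $\kappa=4^{e-\nu}3^e$. So $s+t=(s+1)w$ for an integer $w$ with $\kappa=s(w-1)+1$, and $w$ divides both $\kappa$ and $s-1=2^\nu-2$. From $3^\nu\le\kappa<2^\nu w$ we get $w>(3/2)^\nu>2$. Hence $w=3^i$ or $2\cdot3^i$ with $i\ge1$. Since $3^i$ divides $2^{\nu-1}-1$, the integer $2\cdot3^{i-1}$ divides $\nu-1$. Thus $(3/2)^\nu<w\le3(\nu-1)$, which leaves only $(\nu,w)=(3,6)$ and $(7,18)$. These give $\kappa=36$ and $\kappa=2160$, and in neither case does $3^\nu$ divide $\kappa$.
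\end{proof}

Let $\cB$ be the set of rigid subgroups of $T$ that are self-centralizing. By Lemma \ref{dich}(i), every rigid subgroup lies in a member of $\cB$. Together with Lemma \ref{exist}, this gives the following.

\begin{cor}\label{cB}
The set $\cB$ is nonempty. Its members are grid subgroups, so every prime dividing their orders divides $s+1$. An abelian subgroup $X$ that fixes a line lies in a member of $\cB$, unless $C_T(X)$ is thick and abelian.
\end{cor}

\section{Point-primitive groups of type SD}

We keep the notation of Section 4. We first show that no involution of $T$ fixes a line, and then derive a contradiction from the odd primes.

\begin{lemma}\label{central}
No $2$-central involution of $T$ is rigid.
\end{lemma}
\begin{proof}
Suppose that $j$ is one, with lines $\ell_1,\ell_2$. Then $C_T(j)$ fixes both lines, so the orbits $\ell_1^T$ and $\ell_2^T$ have odd length. They are nontrivial by Lemma \ref{anchor}(ii). Hence $j$ fixes exactly one line in each, and Lemma \ref{groups}(i) applies.

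Suppose that $T_{\ell_1}$ is a Borel subgroup, and let $H$ be a complement in it to the Sylow $2$-subgroup. Then $H$ is cyclic of odd order and self-centralizing in $T$. By Lemma \ref{dich}, it is a rigid grid subgroup. The group $N_T(H)$ acts on $H$ by power maps, so it normalizes $Y_1$ and $Y_2$, at least one of which is nontrivial. Hence $N_T(H)$ fixes both lines of $H$. This is false, as $N_T(H)\not\le T_{\ell_1}$.

So $T=\Alt(n)$ with $n\ge7$, and $T_{\ell_1}=T_{\ell_2}=\Alt(n-1)$ is the stabilizer of the unique letter fixed by $j$. Its nontrivial normal subgroup $B(\ell_1,\ell_2)$ equals $\Alt(n-1)$. By Lemma \ref{tree}, a $3$-cycle is anchored, and hence rigid. But it fixes $n-3$ lines of $\ell_1^T$.
\end{proof}

\begin{prop}\label{invol}
No involution of $T$ fixes a line.
\end{prop}
\begin{proof}
Suppose that an involution $j$ does. If $C_T(j)$ is thick and abelian, then $s+1$ is a power of $2$ by Lemma \ref{anchor}(i), so the members of $\cB$ are $2$-groups. Otherwise $j$ lies in a member of $\cB$. In both cases some $A\in\cB$ has even order. Let $\ell_1,\ell_2$ be its lines, and put $E=T_{\ell_1}\cap T_{\ell_2}$ and $B=B(\ell_1,\ell_2)$.

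The Sylow $2$-subgroup of $A$ is anchored and its centralizer contains $A$, so it is rigid. Let $R$ be a Sylow $2$-subgroup of $E$ containing it. Then $R$ fixes only $\ell_1$ and $\ell_2$, and $Z(R)$ is anchored by Lemma \ref{sylow}(i). Its centralizer contains $R$ and so is not thick and abelian. Hence $Z(R)$ is rigid, $R\le B$, and $R$ is a grid subgroup. Moreover,
\begin{equation}\label{rig}
\text{every anchored subgroup of $E$ is rigid.}
\end{equation}
Indeed, otherwise its centralizer would be a thick abelian subgroup of $E$. A conjugate of this centralizer would lie in $R$ and contain $Z(R)$, which is rigid.

Let $S\ge R$ be a Sylow $2$-subgroup of $T$. Then $C_S(R)\le R$. Also $|N_S(R):R|\le2$, since $N_S(R)$ permutes $\{\ell_1,\ell_2\}$. If $R$ is nonabelian, we apply Lemma \ref{tree} to $R$. This gives $R_1\trianglelefteq R$ and an index $i$ such that $F=[R_1,R_1]=[R_1,R]\ne1$ and, say, $F^{(i)}$ fixes $\ell_1$. In that case we fix an involution $u\in F\cap Z(R)$. It is anchored, and so rigid.

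\medskip
\emph{Step 1: either $|S:R|\le2$ or $R$ is a four-group.} Suppose that $N_S(R)\ne S$, and take $g\in N_S(N_S(R))\setminus N_S(R)$. Then $Q=R\cap R^g$ has index $2$ in $R$ and fixes more than two lines. If $R$ were nonabelian, then $Q$ would contain the rigid element $u$. So $R$ is abelian, and $Q$ is not anchored by \eqref{rig}. Lemma \ref{grid}(iv) shows that $R$ has order $2$ or is a four-group. The first case contradicts $C_S(R)\le R$.

\medskip
\emph{Step 2: $R$ is abelian.} Suppose not. By Lemma \ref{central}, $S\ne R$, so $|S:R|=2$. For $\lambda=1,2$, let $U_\lambda=\{x\in E:x^{(i)}\text{ fixes }\ell_\lambda\}$. These are normal subgroups of $E$ with trivial intersection, they are interchanged by the elements of $S\setminus R$, and $F\le U_1$. For $y\in S\setminus R$, the element $u'=u^y$ does not depend on $y$, and $z=uu'=[u,y]$ is an involution in $Z(S)$.

Put $\cD=u^T$. Each $d\in\cD$ fixes a pair $\pi(d)$ of lines and no others, and $C_T(d)$ fixes both of them. Also $\cD\cap E\subseteq U_1\cup U_2$. We claim that
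\begin{equation}\label{star}
\text{if $y\in S\setminus R$ is conjugate to $z$, then $\langle y,z\rangle$ centralizes an element of $\cD$.}
\end{equation}
Indeed, $[R_1,R_1^y]\le F\cap F^y=1$. So $a\mapsto aa^y$ is a homomorphism $R_1\to C_S(y)$, and it maps $u\in R_1'$ to $z$. Choose $g$ with $z^g=y$ and $C_S(y)\le S^g$. Then $y\in R^g$ and $z\in(S^g)'\le R^g$, so $u^g$ centralizes both.

Suppose first that some $d\in\cD$ lies in $S\setminus R$. For $a\in\cD\cap U_1$, the element $d^a=(aa^d)d$ commutes with $d$, so $\pi(d^a)=\pi(d)$. Thus $a$ permutes the two lines of $\pi(d)$, and being rigid it interchanges them. If $a\ne u$, then the anchored element $au\in U_1$ fixes four lines, contrary to \eqref{rig}. Hence $\cD\cap E=\{u,u'\}$, and every element $d$ of $\cD$ has a unique partner $d'\ne d$ in $\cD$ with the same pair of lines.

For $d\in\cD\cap(S\setminus R)$, this partner is $d^u=zd$. So $dd'=z$ for all $d\in\cD\cap S$, and by Sylow's theorem for all $d\in\cD\cap C_T(z)$. By Lemma \ref{groups}(iv), $S$ contains a conjugate $y\ne z$ of $z$. Some $d\in\cD$ centralizes both $y$ and $z$: take $d=u$ if $y\in R$, and use \eqref{star} otherwise. Then $y=dd'=z$, a contradiction.

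Therefore $\cD\cap S\subseteq R$, so elements of $\cD$ in a common $2$-subgroup have the same pair of lines. Let $Q\le S$ centralize an element of $\cD$, with $Q\not\le R$. A Sylow $2$-subgroup of $N_T(Q)$ containing $N_S(Q)$ contains some $d\in\cD\cap C_T(Q)$. We have $\pi(d)\ne\pi(u)$, since $Q\not\le E$. So $u\notin N_S(Q)$, and hence $z\notin Q$. By \eqref{star}, it follows that no conjugate of $z$ lies in $S\setminus R$.

By Lemma \ref{groups}(iv), some $y\in S\setminus R$ is conjugate into $R$, and so centralizes an element of $\cD$. Taking $Q=\langle y\rangle$, we obtain $\langle y,z,d\rangle\le S^g$ for some $g\in T$ and $d\in\cD\cap C_T(y)$. Then $\pi(d)=\pi(u^g)$, so $y\in R^g$. Also $z\in R^g$, by the last paragraph. Thus $Q=\langle y,z\rangle$ centralizes $u^g$ and contains $z$, a contradiction.

\medskip
\emph{Step 3: $S$ is abelian or has rank $2$.} Put $V=\Omega_1(R)$. By Step 1 and Lemma \ref{groups}(ii), we may assume that $|S:R|=2$. Choose $x\in S\setminus R$ conjugate into $R$. The element $\bar x$ interchanges the two factors of $M\cap V^k=\Omega_1(Y_1)\times\Omega_1(Y_2)$. So $C_V(x)=[V,x]=:W$ and $|V|=|W|^2$.

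Let $Q$ be maximal among the subgroups of $S$ that contain $x$ and lie in a conjugate of $R$. A Sylow $2$-subgroup of $N_T(Q)$ containing $N_S(Q)$ contains, with index at most $2$, a conjugate of $R$ that contains $Q$. By maximality, $|N_S(Q):Q|\le2$. As $Q$ is abelian, $Q\cap V\le W$. The elements $a\in V$ with $[a,x]\in Q$ normalize $Q$, and they form a group of order $|W||Q\cap V|$. Hence $|W|=2$, and $S$ has rank $2$.

\medskip
\emph{Step 4: the remaining groups.} Now $T$ is listed in Lemma \ref{groups}(ii), so all its involutions are conjugate and $2$-central. By \eqref{rig} and Lemma \ref{central}, no involution is anchored. So $|B'|$ is odd, by Lemma \ref{tree}. The group $V$ is anchored, and hence noncyclic and rigid. Thus $C_T(V)\le E$, which excludes $\PSU(3,4)$, and all elements of odd order in $N_T(V)$ lie in $E$.

It suffices to find an element $w\in N_T(V)\setminus C_T(V)$ of odd order that lies in $B$, because then $1\ne[V,w]\le B'$. By Lemma \ref{dich}, $w\in B$ if $C_T(w)$ is abelian. By Corollary \ref{cB} and Lemma \ref{sylow}(ii), $w\in B$ if $w$ lies in a Sylow $3$-subgroup of $T$ that is contained in $N_T(V)$. For the small groups below we use \cite{ATLAS}.
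\begin{itemize}
\item In $\PSL(2,q)$, such an element $w$ of odd order exists and has an abelian centralizer. In $\mathrm J_1$ and ${}^2\mathrm G_2(q)$ we have $V=S$, and the same holds with $w$ of order $7$.
\item In $\PSL(3,q)$ and $\PSU(3,q)$, put $\epsilon=1$ and $\epsilon=-1$ respectively. We may take $V$ to be diagonal, and $w$ to be a permutation matrix of order $3$. If $3\nmid q-\epsilon$, then $C_T(w)$ is abelian. If $3\mid q-\epsilon$, then $N_T(V)$ contains a Sylow $3$-subgroup of $T$.
\item In $\Alt(7)$, the normalizer of $\langle(12)(34),(13)(24)\rangle$ contains a Sylow $3$-subgroup. For $V=\langle(12)(34),(12)(56)\rangle$, take $w=(135)(246)$, whose centralizer is abelian.
\end{itemize}
Finally, let $T=\mathrm M_{11}$. Then $N_T(V)\cong\mathrm{Sym}(4)$, so $3\mid s+1$, and a Sylow $3$-subgroup $P$ fixes exactly two lines. Since $N_T(P)$ contains a semidihedral group of order $16$, some element of order $4$ fixes a line. Its centralizer is cyclic of order $8$, and is a grid subgroup by Lemma \ref{dich}. So an involution is anchored, a contradiction.
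\end{proof}

\begin{thm}\label{SD}
No point-primitive automorphism group of $\cS$ has type SD with socle $T^k$, $k\ge3$.
\end{thm}
\begin{proof}
Suppose that $G$ is such a group, with socle $N$. Then $G_o$ permutes the $k$ factors primitively. By Proposition \ref{invol}, $T_\ell$ has odd order for each $\ell\in\Lambda$.

\medskip
\emph{Step 1: every grid subgroup is abelian.} By Lemma \ref{tree}, it suffices to show that no $x^{(i)}$ with $x$ of prime order $p$ fixes a line $\ell\in\Lambda$. Suppose that one does. Then $x$ is anchored and fixes $\ell$, so $p$ is odd and $x$ is rigid. Since $p\mid s+1$, we have $t\equiv1\pmod p$. So a Sylow $p$-subgroup $P\ni x$ fixes exactly the two lines of $x$.

By the Frattini argument, $N_{G_o}(\bar P)$ is primitive on the factors. Its subgroup fixing $\ell$ has index at most $2$, and so is transitive on the factors, as $k\ge3$. Hence $V_j=\{a\in T:a^{(j)}\text{ fixes }\ell\}$ is nontrivial for every $j$. If $y\in N_\ell$, then $y_j$ normalizes $V_j$, and so $y_j$ fixes $\ell$. Thus $N_\ell\le(T_\ell)^k$ has odd order. But $N_\ell$ is transitive on $\ell$ by Lemma \ref{comm}, and $s+1$ is even because $v$ is even.

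\medskip
\emph{Step 2: the members of $\cB$.} Let $B\in\cB$ have lines $\ell_1,\ell_2$. Then $B$ has odd order, and $B=B(\ell_1,\ell_2)$ by Step 1. A nontrivial Sylow $p$-subgroup $P$ of $B$ is anchored and hence rigid, so $C_T(P)=B$. The Sylow $p$-subgroups of $T$ are abelian, by Lemma \ref{sylow}(ii) and Step 1. So $P$ is one of them, and $N_T(P)=N_T(B)$. In particular, $B$ is a Hall subgroup, and members of $\cB$ whose orders are not coprime are conjugate.

The group $E(B)=T_{\ell_1}\cap T_{\ell_2}$ has odd order and has index at most $2$ in $N_T(B)$. We claim that $E(B)\ne B$. Otherwise $|N_T(P):C_T(P)|\le2$. Since $T$ is perfect, transfer gives $C_P(N_T(P))=1$, so some element of $N_T(B)$ inverts $P$. This element normalizes the Sylow $p$-subgroups of $Y_1$ and $Y_2$, so it lies in $E(B)=B$, which is absurd.

\medskip
\emph{Step 3: a minimal prime.} Let $p$ be the least prime that divides $|E(B_0):B_0|$ for some $B_0\in\cB$, and take $w\in E(B_0)$ of order $p$. By Corollary \ref{cB}, $w$ lies in some $B\in\cB$. Since $B\ne B_0$, the element $w$ is not rigid.

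Let $P$ be the Sylow $p$-subgroup of $B$. The nontrivial $p'$-group $E(B)/B$ has odd order and acts faithfully on $P/\Phi(P)$. If $P$ had rank at most $2$, then the prime divisors of $|E(B)/B|$ would divide $p^2-1$ and be smaller than $p$. So $P$ has rank at least $3$.

Let $Z$ be maximal among the nonrigid subgroups of $P$ that contain $w$. Then $C=C_T(Z)$ is thick, and $Z$ is not anchored. By Lemma \ref{grid}(iv), $P/Z$ is noncyclic. By maximality,
\begin{equation}\label{emb}
N_T(Z_1)\le N_T(B)\quad\text{whenever }Z<Z_1\le P.
\end{equation}
Also $C\cap E(B)=B$. For otherwise this group contains an element $x$ whose order is a prime not dividing $|B|$. Then $\langle Z,x\rangle$ lies in a member of $\cB$, which must be conjugate to $B$. Hence $|N_C(P):B|\le2$.

We claim that $C$ is $p$-solvable. If $N_C(P)=B$, this is Burnside's theorem. Otherwise an involution $j\in N_C(P)$ interchanges the two lines of $B$, and so $\bar j$ interchanges $Y_1$ and $Y_2$. Then $C_P(j)$ and $P_0=[P,j]$ have equal rank. So $P$ has rank at least $4$, and $P_0$ is noncyclic. By transfer, $P_0$ is a Sylow $p$-subgroup of $O^p(C)$. By \eqref{emb} with $Z_1=P_0Z$, its normalizer in $O^p(C)$ induces a group of order $2$ on it. The claim follows from Lemma \ref{ST}.

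Since $P$ is abelian, we now have $C/Z=O_{p'}(C/Z)\,N_{C/Z}(P/Z)$. As $P/Z$ is noncyclic, $O_{p'}(C/Z)$ is generated by the centralizers in it of the nontrivial elements of $P/Z$. By \eqref{emb}, $C=N_C(P)$.

The group $B$ is not thick, so $|C:B|=2$ and $P$ has rank at least $4$. Lemma \ref{grid}(i) gives $s_C+1\ge|B|^{e/2}\ge9^e$ and
\[
s_Ct_C+1=\frac{2^e|B|^e}{s_C+1}\le2^e(s_C+1).
\]
Thus $t_C\le2^e$, and $s_C\le t_C^2\le4^e$. This is the final contradiction.
\end{proof}

\section{Point-primitive groups of type TW}

\begin{lemma}\label{TW}
If $G$ is point-primitive of type TW with socle $T^k$, then $s+t$ divides $st+1$, and every prime divisor of $|T|$ divides $s+t$.
\end{lemma}
\begin{proof}
The socle $N=T_1\times\dots\times T_k$ is a Singer group. Fix a point $o$, and put $\Delta=\{g\in N:o^g\sim o\}$. For $g,x\in N$ we have $o^x\in\cP_1(g)$ exactly when $xgx^{-1}\in\Delta$. The normalizer of $T_i$ in $G_o$ induces all inner automorphisms of $T_i$, so $\Delta\cap T_i$ is a union of conjugacy classes. Hence $\cP_1(g)\in\{\varnothing,\cP\}$ for $g\in T_i$, and the second assertion follows from Lemma \ref{fpf}(ii).

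For the first, it suffices to find $g\ne1$ with $\cP_1(g)=\varnothing$. We may assume that $T_i\setminus\{1\}\subseteq\Delta$ for all $i$. Then $o^{T_i}$ lies on a line $\ell_i$ fixed by $T_i$. As $N$ is transitive, $\ell_i\ne\ell_j$ for some $i,j$. If $g_i\in T_i$ and $g_j\in T_j$ are nontrivial, then $g_ig_j\notin\Delta$, because there are no triangles. These products form a union of conjugacy classes, so any one of them serves as $g$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Type HC is excluded by \cite[Theorem 1.1]{BPP}. Type HS, and type SD with $k=2$, are excluded by \cite[Theorem 1.1]{DF}. Theorem \ref{SD} excludes the rest of type SD, and Theorem \ref{product} excludes type CD. This proves (i). Part (ii) is Theorem \ref{product}, and part (iii) follows from Lemmas \ref{quot}(iii) and \ref{TW}.\hfill$\square$

\section{Concluding remarks}

Of the six types that the conjecture of \cite{BPP} excludes, only TW and the two-factor case of PA are left, and only for coprime $s,t$ with $s+t\mid st+1$. Our exclusion of type SD depends on multipliers that fix lines and whose fixed substructures carry multipliers of the same kind. Neither remaining case supplies these. In type PA, a point stabilizer in the socle is semiregular on the lines through that point, since $|L|$ is prime to $s$ and Lemma \ref{quot}(i) holds. In type TW, a fixed subquadrangle need not inherit any nontrivial multiplier. Type TW would be settled by showing that a direct power of a nonabelian simple group is never a Singer group of a thick generalized quadrangle.

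\end{document}
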